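\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\Nn}{\mathcal{N}}
\newenvironment{proof}[1][Proof]{\noindent{\bf #1.}\ }{\hfill$\square$\vspace{.2cm}}

\title{A short proof of the pseudo-gap and the Dyson spike\\ in the disordered SSH model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
De Moor, Sadel and Schulz-Baldes showed that the integrated density of states of a generalized Su-Schrieffer-Heeger model has a pseudo-gap away from a topological phase transition and a Dyson spike at the transition. A short proof is given here. It yields the spike with an error of order $|\log(E)|^{-3}$ and determines the pseudo-gap up to a constant factor. Eigenvalue interlacing expresses the integrated density of states through the mean length of the shortest piece of a scalar chain that has a small eigenvalue. This length is then estimated with explicit test functions.
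\end{abstract}

\section{Context and main result}

Disorder can drive a chiral chain such as the Su-Schrieffer-Heeger (SSH) model \cite{SSH} through a topological phase transition, which occurs where the Lyapunov exponent at zero energy vanishes \cite{MSHP}. De Moor, Sadel and Schulz-Baldes \cite{DSS} showed that the integrated density of states (IDOS) detects the transition. Near zero energy it grows like a power off the phase boundary, and like the inverse square of a logarithm on it. This note gives an elementary proof of their theorem.

The Hamiltonian acts on $\ell^2(\mathbb{Z},\mathbb{C}^{2L})$ by
$$
(H\psi)_n\;=\;-\,t_{n+1}\begin{pmatrix}0&B\\0&0\end{pmatrix}\psi_{n+1}
+\begin{pmatrix}0&M_n\\M_n^*&0\end{pmatrix}\psi_n
-\overline{t_n}\begin{pmatrix}0&0\\B^*&0\end{pmatrix}\psi_{n-1}\,.
$$
Here $B=vw^*$ for two unit vectors $v,w\in\mathbb{C}^L$, the $t_n$ are complex numbers, the $M_n$ are invertible $L\times L$ matrices, and the pairs $(|t_n|,M_n)$ are i.i.d. This includes the family $t_n=e^{\imath\phi_n}(1+\lambda\omega_n)$, $M_n=\frac12(m\mathbf{1}+\mu\omega_n')$ of \cite{DSS}. If $H_N$ denotes the restriction to the sites $1,\ldots,N$, the IDOS is the almost sure limit \cite{PF}
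$$
\Nn(E)\;=\;\lim_{N\to\infty}\frac{1}{2LN}\;\#\{\mbox{eigenvalues of }H_N\leq E\}\,.
$$
Its behavior near $0$ is governed by the i.i.d.\ variables\footnote{In \cite{DSS}, $B=e_1e_L^*$ and $\kappa$ is written with $e_1^*M^{-1}e_L$. That formula belongs to $B=e_Le_1^*$, because the zero energy equation $M_nu_n=t_{n+1}Bu_{n+1}$ gives $w^*u_n=t_{n+1}(w^*M_n^{-1}v)\,w^*u_{n+1}$. Both choices of $B$ are covered here.}
$$
\kappa_n\;=\;\frac{1}{|t_n\,w^*M_n^{-1}v|}\,,
$$
and the phase boundary is given by $\EE(\log(\kappa))=0$. The following standing assumptions are also made in \cite{DSS}.

\vspace{.2cm}

\noindent{\bf Hypothesis:} {\it There is a constant $K\geq1$ that almost surely bounds $|t_n|$, $\|M_n\|$, $\|M_n^{-1}\|$ and $|\log(\kappa_n)|$. Each of the events $\kappa>1$ and $\kappa<1$ has positive probability.}

\begin{theorem}\label{theo:main}
There is a constant $C$ such that the following holds for all small $E>0$.

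\noindent{\rm (i)} If $\EE(\log(\kappa))<0$, let $\nu$ be the unique positive solution of $\EE(\kappa^\nu)=1$. If $\EE(\log(\kappa))>0$, let it be that of $\EE(\kappa^{-\nu})=1$. In both cases,
\begin{equation}\label{eq:pseudo}
C^{-1}E^\nu\;\leq\;\Nn(E)-\Nn(0)\;\leq\;C\,E^\nu\,.
\end{equation}
In particular, $\log(\Nn(E)-\Nn(0))/\log(E)\to\nu$ as $E\downarrow0$.

\noindent{\rm (ii)} If $\EE(\log(\kappa))=0$, then
\begin{equation}\label{eq:spike}
\Big|\,\Nn(E)-\Nn(0)-\frac{\EE(\log(\kappa)^2)}{4L\,\log(E)^2}\,\Big|\;\leq\;\frac{C}{|\log(E)|^3}\,.
\end{equation}
\end{theorem}

As the spectrum of $H_N$ is symmetric, the same bounds hold for $\Nn(0)-\Nn(-E)$.

Let us place this in the literature. Dyson \cite{Dys} found the spike for a special distribution of hopping terms. Eggarter and Riedinger \cite{ER} explained it by a random walk between a reflecting and an absorbing wall, and Igl\'oi and Kov\'acs \cite{IK} derived the exponent $\nu$ from this picture, both non-rigorously. For the random hopping model, Kotowski and Vir\'ag \cite{KV} proved the leading term in \eqref{eq:spike}, even for dependent hopping terms, by counting alternating up- and downcrossings of the walk. Dorsch and Schulz-Baldes \cite{DS} proved the upper bound in \eqref{eq:pseudo} with any exponent below $\nu$. Theorem~1 of \cite{DSS} consists of the limit in (i) and the bound \eqref{eq:spike}. Its authors later quote the error term with an additional factor $(\log|\log(E)|)^3$, see equation (5) in \cite{DSS2}. No such factor appears below.

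The proof in \cite{DSS} passes through reduced transfer matrices, oscillation theory and Pr\"ufer phases. It then constructs a slower and a faster comparison process, the latter with an artificial energy-dependent drift. These steps are replaced here by three observations. A resolvent identity reduces $H$ to a scalar chain, at the price of a constant factor in the energy. Deleting single sites cuts this chain into independent pieces, and interlacing gives matching upper and lower bounds on the eigenvalue count. Finally, the length of a piece is a passage time of an exact scalar recursion, whose deviation from a random walk is summed with one test function in each regime.

Several ingredients are borrowed. The recursion is a form of that of Dyson and Schmidt \cite{Dys,Sch}. The use of renewal processes, and of linear, quadratic and exponential martingales of the walk, comes from \cite{DS,DSS}. The cutting argument is a variant of Dirichlet-Neumann bracketing, which is applied to related generators in \cite{Fag}, and Lemma~\ref{lem:test} is the usual drift estimate for Markov chains \cite{MT}. Apart from the existence of the IDOS, only the law of large numbers and three textbook facts on matrices \cite{HJ} are used without proof. The argument relies on the chiral structure of $H$, and the general polymer transfer matrices also considered in \cite{DSS} are not addressed.

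\section{Singular values and a scalar chain}

For a square matrix $A$, let $\#(A,E)$ be the number of its singular values that are at most $E$. In the chiral grading,
$$
H_N=\begin{pmatrix}0&A_N\\A_N^*&0\end{pmatrix}\,,\qquad (A_Nu)_n=M_nu_n-t_{n+1}Bu_{n+1}\,,\qquad u_{N+1}=0\,.
$$
The block triangular matrix $A_N$ is invertible, and the eigenvalues of $H_N$ are its singular values taken with both signs. Hence
\begin{equation}\label{eq:IDOS}
\Nn(E)-\Nn(0)\;=\;\frac{1}{2L}\,\lim_{N\to\infty}\frac{\#(A_N,E)}{N}\,.
\end{equation}
Let $D_N$ be the upper bidiagonal $N\times N$ matrix with diagonal $1,\ldots,1$ and superdiagonal $\kappa_2^{-1},\ldots,\kappa_N^{-1}$.

\begin{lemma}\label{lem:scalar}
For $0<E\leq\frac{1}{2K}$, one has $\;\#(D_N,E/K)\leq\#(A_N,E)\leq\#(D_N,2K^3E)$.
\end{lemma}

\begin{proof}
Write $A=A_N=M-V\Theta W^*$. Here $M=\bigoplus_nM_n$, the isometries $V,W:\mathbb{C}^N\to\mathbb{C}^{LN}$ are $(Vx)_n=x_nv$ and $(Wx)_n=x_nw$, and $(\Theta x)_n=t_{n+1}x_{n+1}$ with $x_{N+1}=0$. The matrix $D=\mathbf{1}-\Theta W^*M^{-1}V$ is bidiagonal, with ones on the diagonal and superdiagonal entries of modulus $\kappa_{n+1}^{-1}$. A diagonal unitary therefore conjugates it to $D_N$.

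Now $AM^{-1}V=VD$, that is, $A^{-1}V=M^{-1}VD^{-1}$. Together with the resolvent identity $A^{-1}=M^{-1}+A^{-1}V\Theta W^*M^{-1}$, this gives
$$
D^{-1}=V^*MA^{-1}V\,,\qquad A^{-1}=M^{-1}+M^{-1}VD^{-1}\Theta W^*M^{-1}\,.
$$
Let $s_k$ denote the $k$th largest singular value, set to $0$ beyond the dimension. By the min-max principle, $s_k(YZY')\leq\|Y\|\,s_k(Z)\,\|Y'\|$ and $s_k(Y+Z)\leq\|Y\|+s_k(Z)$. Thus
$$
s_k(D^{-1})\leq K\,s_k(A^{-1})\,,\qquad s_k(A^{-1})\leq K+K^3s_k(D^{-1})\,.
$$
The claim follows because $\#(A,E)$ counts the $k$ with $s_k(A^{-1})\geq1/E$, and likewise for $D$.
\end{proof}

\section{Interlacing and renewal processes}

Let $\widehat H$ be the Jacobi matrix on $\{1,2,\ldots\}$ with zero diagonal and hopping $\hat t_j$ between $j$ and $j+1$, where
$$
(\hat t_1,\hat t_2,\hat t_3,\hat t_4,\ldots)\;=\;(1,\kappa_2^{-1},1,\kappa_3^{-1},\ldots)\,.
$$
For a site $p$, let $D_k(p)$ be the upper bidiagonal $k\times k$ matrix with diagonal entries $a_n$ and superdiagonal entries $b_n$ given by
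\begin{equation}\label{eq:ab}
a_n=\hat t_{p+2n-2}\,,\qquad b_n=\hat t_{p+2n-1}\,.
\end{equation}
In particular, $D_N(1)=D_N$. Sorting the sites by parity shows, as in \cite{GK}, that the eigenvalues of $\widehat H$ restricted to $[p,p+2k-1]$ are the singular values of $D_k(p)$ taken with both signs.

Fix $\epsilon>0$ and call an eigenvalue {\it small} if it lies in $[-\epsilon,\epsilon]$. Set
$$
\tau(p)\;=\;\inf\big\{k\geq1\,:\,\widehat H\mbox{ restricted to }[p,p+2k-1]\mbox{ has a small eigenvalue}\big\}\,.
$$
The law of $\tau(p)$ depends only on the parity of $p$. Let $\ell(\epsilon)=\EE(\tau(1))+\EE(\tau(2))\geq2$.

\begin{lemma}\label{lem:cut}
If $\ell(\epsilon)<\infty$, then almost surely all limit points of $\frac1N\#(D_N,\epsilon)$ lie between $\frac{1}{\ell(\epsilon)+1}$ and $\frac{1}{\ell(\epsilon)-1}$.
\end{lemma}

\begin{proof}
The restriction of $\widehat H$ to $[1,2N]$ has $2\,\#(D_N,\epsilon)$ small eigenvalues. By Cauchy's interlacing theorem, deleting a row and the corresponding column of a Hermitian matrix changes the number of eigenvalues in any interval by at most one. Deleting a site also decouples the chain. Let us cut it in two ways, by setting $p_0=q_0=1$ and
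$$
p_{j+1}=p_j+2\tau(p_j)+1\,,\qquad q_{j+1}=q_j+2\tau(q_j)-1\,.
$$
Let $P_N$ and $Q_N$ be the numbers of sites of the form $p_j-1$ and $q_j-1$ in $[1,2N]$.

Deleting the sites $p_j-1$ leaves $P_N$ pieces that start at $p_j$ and have length $2\tau(p_j)$, and a remainder. By symmetry, each of these pieces has at least two small eigenvalues. So the uncut chain has at least $2P_N-P_N$ of them.

Deleting the sites $q_j-1$ leaves pieces that start at $q_j$ and have length $2\tau(q_j)-2$, except for the last, which may be shorter. Make its length even by deleting the site $2N$ if necessary. By the minimality of $\tau$, no piece has a small eigenvalue. Altogether,
\begin{equation}\label{eq:cut}
P_N\;\leq\;2\,\#(D_N,\epsilon)\;\leq\;Q_N+1\,.
\end{equation}

The event $\tau(p)=k$ depends only on $\hat t_p,\ldots,\hat t_{p+2k-2}$. In both constructions the next starting point is at least $p+2k-1$, and its parity is opposite to that of $p$. Hence the variables $\tau(p_j)$ are independent and alternately distributed as $\tau(1)$ and $\tau(2)$, and the same holds for the $\tau(q_j)$. The law of large numbers gives $p_j/j\to\ell(\epsilon)+1$ and $q_j/j\to\ell(\epsilon)-1$. Thus $\frac{P_N}{2N}$ and $\frac{Q_N}{2N}$ converge to the inverses of these numbers, and \eqref{eq:cut} concludes the proof.
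\end{proof}

Equation \eqref{eq:IDOS} and the two lemmata show that, for small $E>0$ and whenever $\ell$ is finite,
\begin{equation}\label{eq:sandwich}
\frac{1}{\ell(E/K)+1}\;\leq\;2L\,\big(\Nn(E)-\Nn(0)\big)\;\leq\;\frac{1}{\ell(2K^3E)-1}\,.
\end{equation}
It remains to estimate $\ell$. From now on, $\epsilon$ is small and $C$ denotes positive constants that do not depend on $\epsilon$.

\begin{proposition}\label{prop:unbalanced}
If $\EE(\log(\kappa))\neq0$, then $\;C^{-1}\epsilon^{-\nu}\leq\ell(\epsilon)\leq C\epsilon^{-\nu}$.
\end{proposition}

\begin{proposition}\label{prop:balanced}
If $\EE(\log(\kappa))=0$, then $\;\ell(\epsilon)=\dfrac{2\log(\epsilon)^2}{\EE(\log(\kappa)^2)}+\mathcal{O}(|\log(\epsilon)|)$.
\end{proposition}

Neither estimate changes when $\epsilon$ is multiplied by a constant or $\pm1$ is added to $\ell$. Inserting them into \eqref{eq:sandwich} therefore proves Theorem~\ref{theo:main}.

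\section{Dyson-Schmidt variables and test functions}

Fix $p\in\{1,2\}$ and write $\tau=\tau(p)$. The pairs $(a_n,b_n)$ in \eqref{eq:ab} are i.i.d. Set
$$
X_n=\log(b_n^2/a_n^2)\,,\qquad c=2K\,,\qquad h=2\,|\log(\epsilon)|\,.
$$
Then $X$ is distributed as $-2\log(\kappa)$ for $p=1$ and as $2\log(\kappa)$ for $p=2$. Both $|X_n|$ and $|\log(a_n^2)|$ are at most $c$.

By definition, $\tau$ is the first $k$ for which $D_k(p)^*D_k(p)-\epsilon^2$ is not positive definite. These matrices are the leading corners of one tridiagonal matrix, with diagonal entries $a_n^2+b_{n-1}^2-\epsilon^2$ (where $b_0=0$) and off-diagonal entries $a_nb_n$. The quotients $d_n$ of its consecutive leading minors satisfy
$$
d_1=a_1^2-\epsilon^2\,,\qquad d_{n+1}=a_{n+1}^2+b_n^2-\epsilon^2-\frac{a_n^2b_n^2}{d_n}\quad(n<\tau)\,.
$$
By Sylvester's criterion, a Hermitian matrix is positive definite if and only if all its leading minors are positive. So $\tau$ is the first $n$ with $d_n\leq0$. The substitution $d_n=a_n^2-\epsilon^2x_n$ gives
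\begin{equation}\label{eq:DS}
x_1=1\,,\qquad x_{n+1}=1+\frac{e^{X_n}x_n}{1-\epsilon^2x_n/a_n^2}\quad(n<\tau)\,,\qquad\tau=\inf\{n:\epsilon^2x_n\geq a_n^2\}\,.
\end{equation}
Put $y_n=\log(x_n)$ for $n\leq\tau$ and $y_n=\infty$ for $n>\tau$, and let $T_r=\inf\{n:y_n\geq r\}$. Note that $y_1=0$, and that $y_1,\ldots,y_n$ depend only on the pairs with index below $n$.

\begin{lemma}\label{lem:steps}
One has $y_n\geq0$, $\;y_{n+1}\geq y_n+X_n\;$ and $\;T_{h-c}\leq\tau\leq T_{h+c}$. If $y_n\leq h-c-1$, then $\delta_n=y_{n+1}-y_n-X_n$ satisfies
\begin{equation}\label{eq:delta}
0\;\leq\;\delta_n\;\leq\;2e^c\,\big(e^{-y_n}+e^{y_n-h}\big)\;\leq\;4e^c\,.
\end{equation}
\end{lemma}

\begin{proof}
The first three claims are read off \eqref{eq:DS}, since $\tau$ is the first $n$ with $y_n\geq h+\log(a_n^2)$. If $y_n\leq h-c-1$, then $u=\epsilon^2x_n/a_n^2\leq e^{c+y_n-h}<\frac12$. Hence $n<\tau$ and $\delta_n\leq e^{\delta_n}-1=e^{-X_n-y_n}+\frac{u}{1-u}\leq e^{c-y_n}+2u$.
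\end{proof}

Thus $y_n$ is a random walk with an additional push $\delta_n$ to the right, which decays exponentially with the distance from the ends of $[0,h]$. For a continuous function $f$, set
$$
\Delta f(y)\;=\;\EE\big(f(y+X)\big)-f(y)\,.
$$

\begin{lemma}\label{lem:test}
Let $r>0$ and $T=T_r$. If $f$ is non-decreasing on $[-c,\infty)$ and $\Delta f\geq0$, then
\begin{equation}\label{eq:test}
\EE\sum_{n<T}\Delta f(y_n)\;\leq\;f(r+c)-f(0)\,.
\end{equation}
If $r\leq h-c-1$ and $\EE(T)<\infty$, then for every continuous $f$,
\begin{equation}\label{eq:dynkin}
\EE\big(f(y_T)\big)-f(0)\;=\;\EE\sum_{n<T}\Delta f(y_n)\;+\;\EE\sum_{n<T}\big(f(y_{n+1})-f(y_n+X_n)\big)\,.
\end{equation}
\end{lemma}

\begin{proof}
The variable $X_n$ is independent of $y_n$ and of the event $n<T$. So on this event, $f(y_n+X_n)-f(y_n)$ may be replaced by $\Delta f(y_n)$ under the expectation.

For \eqref{eq:test}, let $\bar y_n=\min\{y_n,r+c\}$. If $n<T$, then $y_n=\bar y_n$ and $-c\leq y_n+X_n\leq\bar y_{n+1}$, so that $f(y_n+X_n)-f(y_n)\leq f(\bar y_{n+1})-f(\bar y_n)$. Sum over $n<\min\{T,N\}$, take expectations and let $N\to\infty$ by monotone convergence.

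For \eqref{eq:dynkin}, take the expectation of $f(y_T)-f(0)=\sum_{n<T}(f(y_{n+1})-f(y_n))$. All summands are uniformly bounded due to \eqref{eq:delta}, so Fubini's theorem applies.
\end{proof}

The test functions below are built from exponentials, for which
$$
\Delta e^{\rho y}=(\varphi(\rho)-1)\,e^{\rho y}\,,\qquad\varphi(\rho)=\EE(e^{\rho X})\,.
$$
By the Hypothesis, $\varphi$ is strictly convex and tends to $\infty$ as $\rho\to\pm\infty$. Moreover, $\varphi(0)=1$ and $\varphi'(0)=\EE(X)$.

\section{Bounds in the unbalanced case}

\begin{proof}[Proof of Proposition~\ref{prop:unbalanced}]
One of the two values of $p$ has $\EE(X)>0$. For it, \eqref{eq:test} with $f(y)=y$ and $r=h+c$ gives $\EE(\tau)\leq Ch$, which is negligible.

Let us consider the other value, for which $\EE(X)<0$. Then $\varphi(\alpha)=1$ has a unique positive solution $\alpha$, with $\varphi<1$ on $(0,\alpha)$ and $\varphi>1$ on $(\alpha,\infty)$. By definition $\nu=2\alpha$, so that $e^{\alpha h}=\epsilon^{-\nu}$.

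\vspace{.1cm}

{\it Upper bound.} The function $f(y)=e^{\alpha(y+c)}-\alpha y$ is non-decreasing on $[-c,\infty)$ and has $\Delta f=\alpha\,|\EE(X)|$. Thus \eqref{eq:test} gives $\EE(\tau)\leq\EE(T_{h+c})\leq Ce^{\alpha h}$.

\vspace{.1cm}

{\it Lower bound.} Let $r=h-\beta$ and $T=T_r\leq\tau$, with a constant $\beta\geq c+1$ to be chosen. Constants that depend on $\beta$ are denoted by $C_\beta$. Fix $\rho$ with $\max\{0,\alpha-1\}<\rho<\alpha$. Then $e^{(\alpha-1)y}\leq C_\beta+e^{-\beta}e^{\rho y}$ for all $y\geq0$. For $n<T$, the bound \eqref{eq:delta} hence implies
$$
e^{\alpha y_{n+1}}-e^{\alpha(y_n+X_n)}\;\leq\;Ce^{\alpha y_n}\delta_n\;\leq\;C_\beta+Ce^{-\beta}\big(e^{\rho y_n}+e^{(\alpha+1)y_n-r}\big)\,.
$$
As $\Delta e^{\alpha y}=0$ and $y_T\geq r$, equation \eqref{eq:dynkin} yields
$$
e^{\alpha r}-1\;\leq\;C_\beta\,\EE(T)+Ce^{-\beta}\,\Sigma\,,\qquad\Sigma=\EE\sum_{n<T}\big(e^{\rho y_n}+e^{(\alpha+1)y_n-r}\big)\,.
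$$
To bound $\Sigma$, take $g(y)=e^{\alpha(y+c)}-e^{\rho y}+e^{(\alpha+1)y-r}$. This function is non-decreasing on $[-c,\infty)$ because $0<\rho<\alpha$, and
$$
\Delta g(y)\;=\;(1-\varphi(\rho))\,e^{\rho y}+(\varphi(\alpha+1)-1)\,e^{(\alpha+1)y-r}
$$
has two positive coefficients. So \eqref{eq:test} gives $\Sigma\leq C(g(r+c)-g(0))\leq Ce^{\alpha r}$. Now fix $\beta$ so large that the term $Ce^{-\beta}\Sigma$ is at most $\frac12e^{\alpha r}$. Then $C_\beta\,\EE(\tau)\geq\frac12e^{-\alpha\beta}\epsilon^{-\nu}-1$, which is the lower bound.
\end{proof}

\section{Adaptation to the balanced case}

\begin{proof}[Proof of Proposition~\ref{prop:balanced}]
For both values of $p$ one has $\EE(X)=0$, and therefore $\varphi(\rho)>1$ for all $\rho\neq0$. Since $h^2/\EE(X^2)=\log(\epsilon)^2/\EE(\log(\kappa)^2)$, it suffices to show that $\EE(X^2)\,\EE(\tau)=h^2+\mathcal{O}(h)$.

\vspace{.1cm}

{\it Upper bound.} The function $f(y)=(y+c)^2$ is non-decreasing on $[-c,\infty)$ and has $\Delta f=\EE(X^2)$. Thus \eqref{eq:test} with $r=h+c$ gives $\EE(X^2)\,\EE(\tau-1)\leq(h+3c)^2$.

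\vspace{.1cm}

{\it Lower bound.} Let $r=h-c-1$ and $T=T_r\leq\tau$. For $n<T$ one has $1+y_n\leq h$, so that \eqref{eq:delta} implies
$$
y_{n+1}^2-(y_n+X_n)^2\;\leq\;C(1+y_n)\,\delta_n\;\leq\;C\big(e^{-y_n/2}+h\,e^{y_n-h}\big)\,.
$$
Equation \eqref{eq:dynkin} with $f(y)=y^2$ yields
$$
r^2\;\leq\;\EE(X^2)\,\EE(T)+C\,\Sigma\,,\qquad\Sigma=\EE\sum_{n<T}\big(e^{-y_n/2}+h\,e^{y_n-h}\big)\,.
$$
To bound $\Sigma$, take $g(y)=e^cy+e^{-y/2}+h\,e^{y-h}$. This function is non-decreasing on $[-c,\infty)$, and
$$
\Delta g(y)\;=\;\big(\varphi(-\tfrac12)-1\big)\,e^{-y/2}+\big(\varphi(1)-1\big)\,h\,e^{y-h}
$$
has two positive coefficients. So \eqref{eq:test} gives $\Sigma\leq C(g(h-1)-g(0))\leq Ch$. Consequently $\EE(X^2)\,\EE(\tau)\geq h^2-Ch$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{DSS} J.~De Moor, C.~Sadel, H.~Schulz-Baldes, {\sl Footprint of a topological phase transition on the density of states}, Lett. Math. Phys. {\bf 113}, 96 (2023). References are to the preprint arXiv:2303.09816.

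\bibitem{DSS2} J.~De Moor, C.~Sadel, H.~Schulz-Baldes, {\sl Scaling of the Lyapunov exponent at a balanced hyperbolic critical point}, arXiv:2411.11063.

\bibitem{DS} F.~Dorsch, H.~Schulz-Baldes, {\sl Pseudo-gaps for random hopping models}, arXiv:1907.11492.

\bibitem{Dys} F.~J.~Dyson, {\sl The dynamics of a disordered linear chain}, Phys. Rev. {\bf 92}, 1331 (1953).

\bibitem{ER} T.~P.~Eggarter, R.~Riedinger, {\sl Singular behavior of tight-binding chains with off-diagonal disorder}, Phys. Rev. B {\bf 18}, 569 (1978).

\bibitem{Fag} A.~Faggionato, {\sl Spectral analysis of 1D nearest-neighbor random walks and applications to subdiffusive trap and barrier models}, arXiv:0905.2900.

\bibitem{GK} G.~Golub, W.~Kahan, {\sl Calculating the singular values and pseudo-inverse of a matrix}, J. SIAM Numer. Anal. Ser. B {\bf 2}, 205 (1965).

\bibitem{HJ} R.~A.~Horn, C.~R.~Johnson, {\sl Matrix Analysis}, 2nd edition (Cambridge University Press, 2013).

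\bibitem{IK} F.~Igl\'oi, I.~A.~Kov\'acs, {\sl Griffiths-McCoy singularities in random quantum spin chains: Exact results}, arXiv:0803.2617.

\bibitem{KV} M.~Kotowski, B.~Vir\'ag, {\sl Dyson's spike for random Schroedinger operators and Novikov-Shubin invariants of groups}, Commun. Math. Phys. (2017), arXiv:1602.06626.

\bibitem{MT} S.~P.~Meyn, R.~L.~Tweedie, {\sl Markov Chains and Stochastic Stability} (Springer, 1993).

\bibitem{MSHP} I.~Mondragon-Shem, T.~L.~Hughes, J.~Song, E.~Prodan, {\sl Topological criticality in the chiral-symmetric AIII class at strong disorder}, Phys. Rev. Lett. {\bf 113}, 046802 (2014).

\bibitem{PF} L.~Pastur, A.~Figotin, {\sl Spectra of Random and Almost-Periodic Operators} (Springer, 1992).

\bibitem{Sch} H.~Schmidt, {\sl Disordered one-dimensional crystals}, Phys. Rev. {\bf 105}, 425 (1957).

\bibitem{SSH} W.~P.~Su, J.~R.~Schrieffer, A.~J.~Heeger, {\sl Soliton excitations in polyacetylene}, Phys. Rev. B {\bf 22}, 2099 (1980).

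\end{thebibliography}

\end{document}
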